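\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\newcommand{\cells}{\mathcal C}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Subpolynomial approximation of target sets in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In Target Set Selection, a vertex becomes active once a prescribed number of its neighbors are active, and the goal is a smallest initial set that eventually activates the whole graph.
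  For planar graphs on $n$ vertices, the best known approximation ratio is $O(\sqrt n)$, due to Ehard and Rautenbach.
  We show that this polynomial factor disappears when quasi-polynomial time is allowed.
  For every fixed $\varepsilon>0$, we give a deterministic $O(\opt^{\varepsilon}\log n)$-approximation running in time $n^{O(\log n)}$.
  The same algorithm achieves ratio $n^{o(1)}$ in time $n^{O(\log^2 n)}$, and a polylogarithmic ratio in time $2^{O(n^{\varepsilon})}$.
  Hence no polynomial factor is NP-hard on planar graphs unless NP has quasi-polynomial-time algorithms, and no super-polylogarithmic factor is NP-hard unless NP has $2^{N^{\varepsilon}}$-time algorithms for every $\varepsilon>0$.
  The results hold for arbitrary thresholds and degrees, and even for arbitrary monotone local activation rules.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Our subject is the cheapest way of starting a threshold cascade that reaches every vertex of a planar graph.

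\begin{problem}[target set selection]\label{prob:tss}
  We are given a simple graph $G=(V,E)$ and thresholds $\theta:V\to\mathbb Z$.
  Starting from a set $X\subseteq V$ of active vertices, a vertex $v$ becomes active as soon as at least $\theta(v)$ of its neighbors are active.
  Find a smallest \emph{target set}, that is, a set $X$ from which all vertices become active.
\end{problem}

Our arguments never use the numerical form of the thresholds, so we work with a more general problem.

\begin{problem}[target set selection with monotone rules]\label{prob:rules}
  We are given a simple graph $G=(V,E)$ and, for each $v\in V$, an upward closed family $\mathcal F_v$ of sets of neighbors of $v$, called the \emph{rule} of $v$.
  The vertex $v$ becomes active as soon as its active neighbors form a member of $\mathcal F_v$.
  Find a smallest target set.
\end{problem}

A cascade can be recorded by listing the vertices in the order of their activation and directing every edge towards its later end.
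In these terms, Problem~\ref{prob:tss} asks for an acyclic orientation in which as few vertices as possible have indegree below their threshold; see~\cite{ABW10}.
Our analysis follows such an order from its first vertex to its last.

\paragraph{Motivation}
On general graphs, Problem~\ref{prob:tss} is very hard to approximate.
Chen~\cite{Chen09} excluded ratio $2^{\log^{1-\varepsilon}n}$ unless NP has quasi-polynomial-time algorithms, and Charikar, Naamad and Wirth~\cite{CNW16} excluded ratio $n^{1/2-\varepsilon}$ under a conjecture on planted dense subgraphs.
Planarity helps for many covering problems, but the usual methods do not apply here.
One initial vertex can influence arbitrarily distant parts of the graph, and the optimum can equal $1$ on a graph of treewidth $\Omega(\sqrt n)$.
Ehard and Rautenbach~\cite{ER19} pointed out that neither layering nor bidimensionality seems to work, and gave a polynomial-time $O(\sqrt n)$-approximation for planar graphs.
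To our knowledge, no ratio $n^{1/2-\varepsilon}$ has been obtained since, even in quasi-polynomial time.
This leaves the question whether a polynomial factor is inherent on planar graphs.

\paragraph{Our contribution}
We answer this question in the negative.
The main result, Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}, is a trade-off between ratio and running time for Problem~\ref{prob:rules} on planar graphs.
It gives ratio $O(\opt^\varepsilon\log n)$ in time $n^{O(\log n)}$ for every fixed $\varepsilon>0$, ratio $n^{o(1)}$ in time $n^{O(\log^2n)}$, and a polylogarithmic ratio in time $2^{O(n^\varepsilon)}$.
The last of these shows that the NP-hardness of any super-polylogarithmic ratio would put NP in time $2^{N^\varepsilon}$ for every $\varepsilon>0$.
Our algorithms do not run in polynomial time, and whether they can be made to remains open.

The starting point, developed in Section~\ref{sec:tools}, is that an active curve in the plane shields its two sides from each other.
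Activating a curve cheaply is, however, a problem of the same kind as the original one.
Section~\ref{sec:algorithm} therefore defines a class of covering tasks and solves a task of budget $k$ by $O(r\log r)$ recursively solved tasks of budget $O(k\log r/r)$, where $r$ is a parameter.
The smaller tasks are guessed, so each of them must be specified by $O(\log n)$ bits, although the front of an optimal cascade has no such description.

Section~\ref{sec:analysis} shows that suitable tasks exist.
The points that can be reached with the smaller budget form a computable set, whose boundary surrounds the optimal cascade.
As long as the cascade stays away from two points of this boundary, paths to these points keep it cut into independent pieces.
If a piece cannot be cut in this way, then the cascade has swallowed an arc of the boundary that encloses much of the piece.
The arc has a short description, and activating the relevant parts of it removes the enclosed part from consideration.
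An amortized analysis shows that few operations of either kind are needed.

\paragraph{Applications}
For $\theta(v)=\deg(v)-d$, a set $X$ is a target set exactly when $G-X$ is $d$-degenerate.
The cases $d=0$ and $d=1$ are Vertex Cover and Feedback Vertex Set, which have approximation schemes on planar graphs~\cite{Baker94,DH05}; our results cover the remaining non-trivial values $d\in\{2,3,4\}$.
Constant thresholds give minimum percolating sets in bootstrap percolation, including the $P_3$-hull number for $\theta\equiv2$.
Majority thresholds give irreversible dynamic monopolies.
Problem~\ref{prob:rules} also includes the variants in which influence is directed or weighted.

\paragraph{Related work}
The optimization of threshold cascades in social networks goes back to Kempe, Kleinberg and Tardos~\cite{KKT03}.
Problem~\ref{prob:tss} is NP-hard on planar graphs~\cite{ER19}, also under restrictions on the thresholds and the graph~\cite{DKS24}.
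It can be solved exactly in time $n^{O(w)}$ on graphs of treewidth $w$~\cite{BHLN11}, and hence in time $n^{O(\sqrt n)}$ on planar graphs.
The closest earlier work is that of Ehard and Rautenbach~\cite{ER19}.
They give a polynomial-time $(w+1)$-approximation from a tree decomposition of width $w$, which implies their planar bound, as well as an approximation scheme for the complementary maximization problem on planar graphs.

Several ingredients of our proof have precedents.
Friggstad and Mousavi~\cite{FM23} approximate Directed Steiner Tree in planar graphs by buying a separator made of root paths and recursing on the remaining components.
Such separators are due to Lipton and Tarjan~\cite{LT79} and Thorup~\cite{Thorup04}.
We use the same outer scheme, but our paths come from recursive calls and need not form a tree.
Guessing intermediate goals and recursing with a smaller budget is in the spirit of the recursive greedy method of Chekuri and P\'al~\cite{CP05}.
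The amortization uses the logarithmic method of Bentley and Saxe~\cite{BS80}.
Lemma~\ref{lem:lobes} is a discrete relative of Janiszewski's theorem in plane topology.
Apart from basic facts on plane graphs, everything we need is proved below.

\paragraph{Notation}
We write $n=|V|$, and $\opt$ for the size of a smallest target set.
Logarithms are to base $2$.
Testing whether a set belongs to a rule takes unit time.
The sum of two sets is their symmetric difference.
A path is regarded as a set of edges in a sum, and as a set of nodes in a union or an inclusion.

\section{Planar tools}\label{sec:tools}
This section collects the topological facts on which the algorithm rests.
We first extend the activation process to edges and faces, and allow small enclosed parts to be added for free.
We then describe what happens when a connected set is attached to an active region.
Finally, we introduce interiors modulo two and use them to prove a separator lemma.
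Throughout the section, $G$ is planar and $n\geq4$.

\subsection{Cells, hulls and regions}
Embed $G$ in the sphere and add edges to obtain a simple triangulation $\bar G$.
The rules continue to refer to the neighbors in $G$.
The vertices, edges and faces of $\bar G$ are called \emph{cells}, and $\cells$ denotes the set of all cells.
Let $T$ be the graph on $\cells$ in which two cells are adjacent if one lies on the boundary of the other.
This is the barycentric subdivision of $\bar G$, so it is again a plane triangulation.
We call its edges \emph{links} and its faces \emph{triangles}.
For sets of cells, the words adjacent, connected, component and path always refer to $T$.

A \emph{complex} is a set of cells that contains, with each cell, all cells on its boundary.
For $X\subseteq\cells$, put $\|X\|=|X\cap V|$, and call $X$ \emph{large} if $\|X\|\geq n/10$.
The set $\hull(X)$ consists of $X$ and all components $C$ of $T-X$ with $\|C\|\leq n/2$.
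Its complement is either empty or a single component of $T-X$, and is called the \emph{exterior} of $X$.
The operator $\hull$ is monotone and idempotent, and it maps connected sets to connected sets and complexes to complexes.
We call $X$ \emph{tame} if $\hull(X)$ is not large.
Subsets of tame sets are tame.

For a complex $X$, let $\cl(X)$ be obtained by repeatedly adding a vertex whose rule is satisfied, or an edge whose two ends are present.
This is a complex, and its vertices are those activated by $X\cap V$.
Put $\gen X=\hull(\cl(X))$.
The next lemma says that treating the enclosed cells as active has no effect on the exterior.

\begin{lemma}\label{lem:closure}
  If $X$ and $X'$ are complexes with $X'\subseteq\gen X$, then $\gen{X'}\subseteq\gen X$.
\end{lemma}
\begin{proof}
  It suffices to show that $\cl$ adds nothing to $\gen X$.
  Let $P=\cl(X)$, and let $U$ be the exterior of $P$.
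  Every cell adjacent to $U$ lies in $U\cup P$.
  The ends of an edge in $U$ are not both in $P$, so one of them is in $U$, and the edge is not added.
  Now let $v\in U$ be a vertex and $u$ a neighbor of $v$ in $G$.
  Since $P$ is a complex, the edge $uv$ is not in $P$.
  Hence $uv\in U$, and so $u\in U\cup P$.
  Thus $v$ has the same neighbors in $\gen X$ as in $P$, and it is not added either.
\end{proof}

A \emph{region} is a non-empty connected complex $A$ with $\hull(A)=A$.
A single vertex forms a region, and so does the hull of the union of two intersecting regions.
For a region $A$ and $X\subseteq V$, let $A[X]$ denote the component of $\gen{A\cup X}$ containing $A$.
Every other component of $\gen{A\cup X}$ is adjacent to the exterior of $\gen{A\cup X}$, so $A[X]$ is a region.

\subsection{Attaching a connected set to a region}
Suppose that a set $X_1$ of cells and its complement are both non-empty and connected.
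Then the links leaving $X_1$ form a cycle in the dual of $T$.
We write $\delta(X_1)$ for these links in their cyclic order, in which consecutive links lie on a common triangle.
An \emph{interval} of $\delta(X_1)$ is a set of consecutive links.

\begin{lemma}\label{lem:interval}
  Let $\cells$ be partitioned into non-empty connected sets $X_1,X_2,X_3$ such that $X_2\cup X_3$ is connected.
  Then the links from $X_1$ to $X_2$ form an interval of $\delta(X_1)$.
\end{lemma}
\begin{proof}
  Contract $X_1$ to a point and delete the loops, so that $\delta(X_1)$ becomes the rotation at this point.
  If four links led alternately to $X_2$ and $X_3$, we would get two cycles that meet only in this point and cross there.
  This is impossible on the sphere.
\end{proof}

Let $A$ be a region and $D$ a connected set that meets $A$.
The components of $D\setminus A$ are called the \emph{pieces} of $(A,D)$, and each of them is adjacent to $A$.
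Define
\[
  Z(A,D)=A\cup\bigcup_{K}\hull(A\cup K),
\]
where $K$ runs over the pieces.
The components of $Z(A,D)\setminus A$ are called \emph{lobes}.
We show that several pieces together enclose nothing more than they enclose separately.

\begin{lemma}\label{lem:lobes}
  Suppose that $Z=Z(A,D)$ is not large.
  Then $Z=\hull(A\cup D)$.
  Moreover, for every lobe $M$ there is a piece $K$ with $A\cup M=\hull(A\cup K)$, and the links from $A$ to $M$ form an interval of $\delta(A)$.
\end{lemma}
\begin{proof}
  For a piece $K$, put $M_K=\hull(A\cup K)\setminus A$, and let $U_K\neq\emptyset$ be the exterior of $A\cup K$.
  Since $\cells\setminus A$ is connected, every component of $T-(A\cup K)$ is adjacent to $K$.
  Hence $M_K$ is connected.
  The only cells of $M_K$ adjacent to $U_K$ are in $K$.

  Let $K'$ be another piece.
  It is connected and avoids $A\cup K$, so it lies in $M_K$ or in $U_K$.
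  In the first case $M_{K'}\subseteq M_K$.
  Suppose instead that $K'\subseteq U_K$ and $K\subseteq U_{K'}$.
  Then the connected set $M_K$ avoids $A\cup K'$ and meets $U_{K'}$, so $M_K\subseteq U_{K'}$, and likewise $M_{K'}\subseteq U_K$.
  A link between $M_K$ and $M_{K'}$ would therefore join $K$ to $K'$, which is impossible.
  It follows that the lobes are exactly the inclusion-wise maximal sets $M_K$.
  Lemma~\ref{lem:interval}, applied to $A,M_K,U_K$, gives the statement on intervals.

  Now apply Lemma~\ref{lem:interval} to $U_K,M_K,A$, where $M_K$ is a lobe.
  The links from $U_K$ to $M_K$ form an interval, and the ends in $U_K$ of two consecutive links are equal or adjacent.
  So the neighbors of $M_K$ in $U_K$ form a connected set, and this set avoids $Z$.
  Consequently, a path in $\cells\setminus A$ between two cells outside $Z$ can be rerouted around every lobe.
  Thus $\cells\setminus Z$ is connected and contains more than $n/2$ vertices, which means that $\hull(Z)=Z$.
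  Since $A\cup D\subseteq Z\subseteq\hull(A\cup D)$, the lemma follows.
\end{proof}

\subsection{Interiors modulo two}
A \emph{chain} is a set $J$ of triangles.
Its \emph{boundary} $\partial J$ is the set of links that lie on exactly one triangle of $J$.
A set of links is \emph{even} if every cell is an end of an even number of them.
On the sphere, every even set is the boundary of exactly two chains, which are complements of each other.

For each cell $s$, fix one triangle having $s$ as a corner.
Put $J(s)=1$ if this triangle belongs to $J$, and $J(s)=0$ otherwise.
Then $J(s)$ is additive in $J$ modulo $2$.
If $s$ is not an end of a link of $\partial J$, then either all or none of the triangles at $s$ belong to $J$.
Hence
\begin{equation}\label{eq:constant}
  \text{a chain $J$ is constant on every connected set of cells that avoids $\partial J$.}
\end{equation}
The hull, the exterior and the tameness of a set of links are understood as those of the set of their ends.
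For a tame even set $C$, let $\inte(C)$ be the chain with boundary $C$ that vanishes on the exterior of $C$.
In particular, $\inte(C)(s)=1$ implies $s\in\hull(C)$.

\begin{lemma}\label{lem:additive}
  Let $C_1,\dots,C_j$ be tame even sets with empty sum.
  If $j\leq4$, or if their union is tame, then the sum of the chains $\inte(C_i)$ is empty.
\end{lemma}
\begin{proof}
  The sum has empty boundary, so it is empty or consists of all triangles.
  Under either hypothesis, some cell lies in the exterior of every $C_i$, and the sum vanishes at this cell.
\end{proof}

The last tool is the three-path separator of~\cite{LT79,Thorup04} for paths that may cross each other.

\begin{lemma}\label{lem:separator}
  Let $H$ be a plane graph with at least three nodes and a root $\rho$, and let $Q_p$ be a $\rho$--$p$ path for each node $p$.
  For every set $S$ of nodes there are nodes $a,b,c$ such that each component of $H-(Q_a\cup Q_b\cup Q_c)$ contains at most $|S|/2$ nodes of $S$.
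\end{lemma}
\begin{proof}
  We may add edges so that $H$ is a triangulation, and we use chains in $H$.
  Suppose that the statement fails, and call a component \emph{heavy} if it contains more than half of $S$.
  For each edge $ab$, let $I(ab)$ be the chain with boundary $Q_a+ab+Q_b$ that vanishes on the heavy component of $H-(Q_a\cup Q_b)$.
  For a face $f$ with corners $a,b,c$, the chain $I(ab)+I(bc)+I(ca)+\{f\}$ has empty boundary and vanishes on the heavy component of $H-(Q_a\cup Q_b\cup Q_c)$.
  So it is empty.
  When we sum over all faces, each $I(ab)$ occurs twice.
  The set of all faces is therefore empty, a contradiction.
\end{proof}

\section{A recursive approximation algorithm}\label{sec:algorithm}
This section states the main theorem and its consequences, and describes the algorithm.
For an integer $r\geq2^{18}$, put
\[
  L=\lfloor\log r\rfloor+1
  \qquad\text{and}\qquad
  \eta=\frac{2\log(1000L^2)}{\log r}=O\!\left(\frac{\log\log r}{\log r}\right).
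\]

\begin{theorem}\label{thm:main}
  There is a deterministic algorithm that, given an instance of Problem~\ref{prob:rules} on a planar graph and an integer $r\geq2^{18}$, finds a target set of size $O(\opt^{1+\eta}\log n)$ in time $n^{O(r\log(\opt+2))}$.
\end{theorem}

Three choices of $r$ give the bounds announced in the introduction.

\begin{corollary}\label{cor:ratios}
  Fix $\varepsilon\in(0,1)$.
  On planar graphs, Problems~\ref{prob:tss} and~\ref{prob:rules} can be approximated deterministically
  \begin{enumerate}[label=(\roman*)]
    \item within $O(\opt^\varepsilon\log n)$ in time $n^{O(\log(\opt+2))}$,
    \item within $n^{O(\log\log\log n/\log\log n)}$ in time $n^{O(\log^2n)}$, and
    \item within $(\log n)^{O(1/\varepsilon)}$ in time $2^{O(n^\varepsilon)}$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For (i), take a constant $r$ with $\eta\leq\varepsilon$.
  For (ii) and (iii), take $r=\lceil\log n\rceil$ and $r=\lceil n^{\varepsilon/2}\rceil$, respectively, increased to $2^{18}$ if necessary, and use $\opt\leq n$.
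\end{proof}

\begin{corollary}\label{cor:nohardness}
  Suppose that approximating Problem~\ref{prob:tss} on planar graphs within a factor $\alpha(n)$ is NP-hard under polynomial-time reductions.
  If $\alpha(n)\geq n^{\varepsilon}$ for some fixed $\varepsilon>0$, then every problem in NP can be solved in time $N^{O(\log N)}$ on inputs of length $N$.
  If $\alpha(n)\geq(\log n)^{\omega(1)}$, then every problem in NP can be solved in time $2^{O(N^\varepsilon)}$ for every $\varepsilon>0$.
\end{corollary}
\begin{proof}
  The reduction creates graphs with at most $N^a$ vertices for some constant $a\geq1$.
  Apply part (i) of Corollary~\ref{cor:ratios} with $\varepsilon/2$, or part (iii) with $\varepsilon/(2a)$.
  The resulting ratio is at most $\alpha(n)$ once $n$ exceeds a constant, and smaller graphs are solved exactly.
\end{proof}

We prove Theorem~\ref{thm:main} in three parts.
Section~\ref{sec:tasks} reduces it to a statement about covering tasks.
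Section~\ref{sec:procedure} gives a procedure for these tasks and bounds its cost and running time.
Section~\ref{sec:analysis} proves that the procedure succeeds.

\subsection{Reduction to covering tasks}\label{sec:tasks}
A \emph{task} is a triple $(A,Y,m)$, where $A$ is a region, $Y\subseteq\cells$, and $m$ is a non-negative integer.
A set $X\subseteq V$ \emph{solves} the task if
\[
  \gen{A\cup X}\text{ is large}\qquad\text{or}\qquad|A[X]\cap Y|\geq m.
\]
A set $S\subseteq V$ is a \emph{witness} for the task if there is a connected set $D$ with
\[
  A\subseteq D\subseteq\cl(A\cup S)\qquad\text{and}\qquad|\hull(D)\cap Y|\geq m.
\]
A witness solves the task, because $\hull(D)\subseteq A[S]$.

\begin{theorem}\label{thm:solve}
  There is a deterministic procedure $\Solve(A,Y,m,k)$, defined for $1\leq k\leq n$, that runs in time $n^{O(r\log(k+2))}$ and either fails or returns a set of at most $k^{1+\eta}$ vertices solving the task $(A,Y,m)$.
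  It does not fail if the task has a witness of size at most $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:solve}]
  Let $X\subseteq V$, and delete the vertices activated by $X$.
  Each remaining component defines a \emph{residual instance}, in which the rules treat the deleted neighbors as active.
  The set $X$, together with a target set of each residual instance, is a target set of $G$.
  Conversely, a target set of $G$ restricts to a target set of each residual instance.
  Hence the optima of the residual instances are positive and add up to at most $\opt$.

  Start with the residual instances of $X=\emptyset$.
  Instances with at most three vertices are solved exactly.
  For any other instance, with vertex set $V'$ and optimum $k$, choose $v\in V'$.
  Call $\Solve(\{v\},V',\lceil|V'|/10\rceil,j)$ on this instance for $j=1,2,\dots$ until it returns a set $X'$.
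  A target set is a witness for this task, so $j\leq k$.
  In both cases of the definition of solving, $\gen{X'\cup\{v\}}$ is large.
  Every residual instance of $X'\cup\{v\}$, together with its edges, lies in one component of $T-\cl(X'\cup\{v\})$, and thus has at most $9|V'|/10$ vertices.
  We add $X'\cup\{v\}$ to the output and recurse on these instances.

  The recursion has $O(\log n)$ levels.
  On each level the optima $k_i\geq1$ add up to at most $\opt$, so at most $\sum_i(k_i^{1+\eta}+1)\leq2\opt^{1+\eta}$ vertices are added.
  The running time follows from Theorem~\ref{thm:solve}.
\end{proof}

\subsection{The procedure}\label{sec:procedure}
We describe $\Solve(A_0,Y_0,m_0,k)$.
If $k\leq r$, it tries all sets of at most $k$ vertices, and Theorem~\ref{thm:solve} is immediate.
Suppose that $k>r$, and put
\[
  x=\lceil k/r\rceil,\qquad W=4Lx,\qquad k'=2W+4.
\]
Since $2\leq x\leq2k/r$ and $20L\leq\sqrt r$, we have
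\begin{equation}\label{eq:budget}
  k'\leq 20Lk/r\leq k/\sqrt r .
\end{equation}
All recursive calls use the budget $k'$.

We associate three objects with a region $A$, breaking all ties by a fixed rule.
For every cell $p$, call $\Solve(A,\{p\},1,k')$, and if the call returns a set $X$, put $A^p=A[X]$.
\begin{itemize}
  \item The \emph{reach} $R(A)$ is the union of the regions $A^p$. It contains $A$, because the empty set is a witness when $p\in A$.
  \item Fix a root $\rho\in A$. For each $p\in R(A)$, fix a $\rho$--$p$ path $Q_p$ inside one of the regions $A^{p'}$. These paths are the \emph{tethers} of $A$.
  \item Let $\mathcal R(A)$ be the chain of the triangles whose corners all lie in $R(A)$. Partition $\partial\mathcal R(A)$ into cycles, called the \emph{rims} of $A$.
\end{itemize}

A \emph{run} maintains a set $X\subseteq V$ and a list of regions.
Initially $X=\emptyset$, and the list contains only $A_0$.
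Regions are never removed from the list.
The run makes at most $50rL$ moves of the following three kinds.
\begin{description}
  \item[Start.] Choose a vertex $v$, add it to $X$, and list the region $\{v\}$.
  \item[Unite.] Choose two intersecting listed regions, and list the hull of their union.
  \item[Grow.] Choose a listed region $A$ and an admissible goal $(Y,m)$, and call $\Solve(A,Y,m,k')$.
    If the call fails, abandon the run.
    If it returns $X'$, add $X'$ to $X$ and list $A[X']$.
\end{description}
The \emph{admissible goals} for $A$ are the following, where $A^\circ$ is any listed region.
\begin{enumerate}[label=(G\arabic*)]
  \item\label{goal:path} $Y$ is a single cell or a subpath of a rim of $A^\circ$, and $m=|Y|$.
  \item\label{goal:ears} Let $\pi$ be a subpath of a rim of $A^\circ$, traversed in one direction, and let $F$ be an interval of $\delta(A)$.
    Then $Y$ is the union of those components of $\pi-A$ that $\pi$ enters through a link of $F$, and $m=|Y|$.
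  \item\label{goal:block} Arrange the components of $R(A^\circ)\setminus A$ in a fixed order, and let $B$ be a union of consecutive ones.
    Then $Y$ is $Y_0\cap B$ or $V\cap B$, and $0\leq m\leq|\cells|$.
\end{enumerate}
The procedure tries all runs.
It returns the set $X$ of the first run for which $X$ solves $(A_0,Y_0,m_0)$, and fails if there is none.
By Lemma~\ref{lem:closure}, at every moment of a run,
\begin{equation}\label{eq:sound}
  \text{every listed region is contained in }\gen{A_0\cup X}.
\end{equation}

By induction and~\eqref{eq:budget}, the returned set has size at most
\[
  50rL\,(k')^{1+\eta}\leq50rL\cdot\frac{20Lk}{r}\cdot\frac{k^\eta}{r^{\eta/2}}=k^{1+\eta},
\]
since $r^{\eta/2}=1000L^2$.
As $r<k\leq n$, each move can be chosen in $n^{O(1)}$ ways.
Hence there are $n^{O(rL)}$ runs, and each of them needs $n^{O(1)}$ recursive calls, including those that compute reaches.
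The depth of the recursion is $O(\log k/\log r)$, and a call with budget at most $r$ takes time $n^{O(r)}$.
The total time is therefore $n^{O(r\log(k+2))}$.

\section{Existence of a successful run}\label{sec:analysis}
The following statement completes the inductive proof of Theorem~\ref{thm:solve}.

\begin{theorem}\label{thm:run}
  Let $k>r$, and suppose that Theorem~\ref{thm:solve} holds for the budget $k'$.
  If $(A_0,Y_0,m_0)$ has a witness of size at most $k$, then some run solves it.
\end{theorem}

The proof occupies this section.
We fix a witness $S$ with $|S|\leq k\leq rx$ and $S\cap A_0=\emptyset$, and call its elements \emph{seeds}.
Since the procedure tries all runs, we may use $S$ freely in choosing the moves.
We first split the cascade of $S$ into elementary steps and show how a run can be finished.
We then show how to keep one fixed set of seeds from accumulating in a single piece.
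Finally, we combine such sets by the logarithmic method.

A \emph{purchase} is a Grow move followed by a Unite move.
If $A^\circ\subseteq A$ are listed, then one purchase enlarges $A$ to a region containing a prescribed tether of $A^\circ$: repeat the call that produced the tether, and unite the result with $A$.

If at any moment some available Grow move returns a set $X'$ for which $\gen{A\cup X'}$ is large, we make this move and stop.
The run is then successful by~\eqref{eq:sound} and Lemma~\ref{lem:closure}.
So we assume from now on that this never happens.
Consequently, whenever an admissible task $(A,Y,m)$ has a witness of size at most $k'$, the corresponding Grow move lists a region that contains $A$ and at least $m$ cells of $Y$.

\subsection{Following the witness}
Arrange the cells of $\cl(A_0\cup S)\setminus A_0$ in a sequence as follows.
First come the edges with both ends in $A_0$.
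Then come the vertices, in such an order that each of them is a seed or has its rule satisfied by the earlier vertices and those of $A_0$.
Each vertex is immediately followed by the edges of $\bar G$ that join it to the earlier vertices and to $A_0$.

Let $P_t$ be the complex consisting of $A_0$ and the first $t$ cells of the sequence.
Its components are the \emph{blobs at time $t$}.
A new vertex forms a blob by itself.
A new edge is adjacent to exactly two cells of the current complex, namely its ends.

A \emph{pair at time $t$} is $(A,D)$, where $D$ is a blob at time $t$, and $A$ is a listed region that meets $D$ and contains $D\cap A_0$.
Its \emph{load} is the largest number of seeds in one of its pieces.
Enlarging $A$ does not increase the load.

\begin{claim}\label{cl:local}
  Let $(A,D)$ be a pair, and let $D'$ be a union of some of its pieces.
  Then $A\cup D'$ is connected, and it is contained in $\cl(A\cup S')$ for a set $S'\subseteq V$ with $|S'|\leq|S\cap D'|+1$.
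  In particular, $S'$ is a witness for every task $(A,Y,m)$ with $|\hull(A\cup D')\cap Y|\geq m$.
\end{claim}
\begin{proof}
  Connectivity holds because every piece is adjacent to $A$.
  Let $S'$ consist of $S\cap D'$ and the last vertex of the sequence that has appeared so far, if there is one.
  We show by induction along the sequence that each cell of $D'$ lies in $\cl(A\cup S')$.
  The ends of an edge of $D'$ precede it and lie in $A\cup D'$.
  Let $w\in D'\setminus S'$ be a vertex, and let $u$ be a neighbor of $w$ in $G$ that precedes $w$ or lies in $A_0$.
  Since $w$ is not the last vertex, the edge $uw$ has already appeared.
  It is not in the complex $A$, so it lies in the same piece as $w$, and hence $u\in A\cup D'$.
  These neighbors $u$ satisfy the rule of $w$.
\end{proof}

\begin{claim}\label{cl:reach}
  Let $(A,D)$ be a pair of load at most $2W$.
  If a cell $p$ lies in $Z(A,D)$ or is adjacent to $D$, then $(A,\{p\},1)$ has a witness of size at most $k'$.
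  In particular, $p\in R(A)$.
\end{claim}
\begin{proof}
  For $p\in Z(A,D)$, apply Claim~\ref{cl:local} to at most one piece.
  Otherwise $p$ is adjacent to some $d\in D$.
  Choose a face $f$ of $\bar G$ such that each of $p$ and $d$ is $f$ or lies on its boundary.
  Apply Claim~\ref{cl:local} to the piece containing $d$, if any, and add the three corners of $f$ to $S'$.
  The closure now also contains the boundary of $f$.
  This boundary is connected to $A$ through $d$, and its hull contains $f$.
  The witness has size at most $2W+4=k'$.
\end{proof}

The next claim is used to end the run.

\begin{claim}\label{cl:finish}
  Let $(A,D)$ be a pair of load at most $2W$, and let $Y\in\{Y_0,V\}$.
  With at most $7r+1$ purchases, we can list a region that contains $A$ and at least $|Z(A,D)\cap Y|$ cells of $Y$.
\end{claim}
\begin{proof}
  Put $Z=Z(A,D)$ and $R=R(A)$, so that $D\subseteq Z\subseteq R$ by Claim~\ref{cl:reach}.
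  Start with $A'=A$.
  While some component of $R\setminus A'$ contains more than $x$ seeds, apply Lemma~\ref{lem:separator} to $T[R]$, the tethers of $A$ and these seeds.
  Enlarge $A'$ by purchasing the three resulting tethers.
  Two sets of seeds treated in this way are disjoint, or the later one is at most half as large as the earlier one.
  So at most $k/(2^jx)$ of them have size in $(2^jx,2^{j+1}x]$, and we purchase at most $6r$ tethers in total.

  Now split the ordered components of $R\setminus A'$ into at most $r+1$ consecutive blocks, each containing fewer than $2x$ seeds.
  Let $B$ be the union of a block.
  Then $D\cap B$ is a union of pieces of $(A',D)$.
  We show that
  \begin{equation}\label{eq:block}
    Z\cap B\subseteq\hull\bigl(A'\cup(D\cap B)\bigr).
  \end{equation}
  Let $y\in(Z\cap B)\setminus D$.
  For some piece $K$ of $(A,D)$, the cell $y$ lies in a component $C$ of $T-(A\cup K)$ with $\|C\|\leq n/2$, and $C\subseteq Z\subseteq R$.
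  Let $C'$ be the component of $C\setminus(A'\cup D)$ containing $y$.
  It is a connected subset of $R\setminus A'$, so $C'\subseteq B$.
  All cells outside $C'$ that are adjacent to it lie in $A'\cup D$, and those not in $A'$ belong to $B$.
  Thus $C'$ is a component of the complement of $A'\cup(D\cap B)$, which proves~\eqref{eq:block}.

  By Claim~\ref{cl:local}, the task $(A',Y\cap B,|Z\cap Y\cap B|)$ has a witness of size at most $2x\leq k'$.
  Its goal is of type~\ref{goal:block}.
  Make one purchase for each block, always growing from $A'$.
  The blocks partition $R\setminus A'$, so the united region is as required.
\end{proof}

Suppose that at some moment there are a pair $(A,D)$ of load at most $2W$ and three tethers $Q,Q',Q''$ of a listed region contained in $A$ such that $A\cup D\cup Q\cup Q'\cup Q''$ is not tame.
Then we purchase the three tethers.
For the enlarged region $A$, the set $\hull(A\cup D)$ is large, so $Z(A,D)$ is large by Lemma~\ref{lem:lobes}.
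Claim~\ref{cl:finish} with $Y=V$ lists a large region, and the run is successful by~\eqref{eq:sound}.
This takes at most $7r+4$ purchases.
We therefore assume from now on that, for all such pairs and tethers,
\begin{equation}\label{eq:tame}
  A\cup D\cup Q\cup Q'\cup Q''\text{ is tame.}
\end{equation}
In particular, the conclusions of Lemma~\ref{lem:lobes} hold for every pair of load at most $2W$.

\subsection{Guarding a set of seeds}
The following lemma is the main step.
It selects a few tethers once, and its conclusion applies at all later times, however the region is enlarged in between.

\begin{lemma}\label{lem:guard}
  Let $(A^\circ,D^\circ)$ be a pair of load at most $2W$ at time $t_0$, and let $\Sigma\subseteq S\cap D^\circ$ with $|\Sigma|\geq x$.
  There is a set of at most $2|\Sigma|/x$ tethers of $A^\circ$, called the \emph{guards} of $\Sigma$, with the following property.

  Let $(A,D)$ be a pair of load at most $2W$ at a time $t\geq t_0$, where $D\supseteq D^\circ$ and $A$ contains $A^\circ$ and the guards.
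  If a piece $K$ of $(A,D)$ contains at least $3x$ seeds of $\Sigma$, then at most five purchases enlarge $A$ to a region containing at least $x$ seeds of $K\cap\Sigma$.
\end{lemma}
\begin{proof}
  All tethers and rims in this proof are those of $A^\circ$.
  For a link $e=pq$ with both ends in $R(A^\circ)$, the even set $\lambda(e)=Q_p+e+Q_q$ is tame by~\eqref{eq:tame}.
  Put $I(e)=\inte(\lambda(e))$, and extend $\lambda$ and $I$ additively to sets of such links.
  For a $p$--$q$ path $\omega$ we have $\partial I(\omega)=\lambda(\omega)=Q_p+\omega+Q_q$, and for a cycle $\omega$ we have $\partial I(\omega)=\lambda(\omega)=\omega$.

  \begin{claim}\label{cl:rim}
    There is a rim $\Gamma$ that avoids $D^\circ$ and satisfies $I(\Gamma)=1$ on $D^\circ$.
  \end{claim}
  \begin{proof}
    Let $\mathcal R=\mathcal R(A^\circ)$.
    For a triangle $\Delta\in\mathcal R$, the cycle $\partial\{\Delta\}$ is tame by~\eqref{eq:tame}, and its interior is $\{\Delta\}$.
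    It is the sum of the three sets $\lambda(e)$ over its links, so Lemma~\ref{lem:additive} gives $I(\partial\{\Delta\})=\{\Delta\}$.
    Summing over $\Delta$, we obtain
    \[
      \sum_{\Gamma\text{ a rim}}I(\Gamma)=I(\partial\mathcal R)=\mathcal R.
    \]
    By Claim~\ref{cl:reach}, every triangle with a corner in $D^\circ$ belongs to $\mathcal R$.
    Hence $\mathcal R=1$ on $D^\circ$, and the rims avoid $D^\circ$.
    Each $I(\Gamma)$ is constant on $D^\circ$ by~\eqref{eq:constant}, so one of them equals $1$ there.
  \end{proof}

  Fix such a rim $\Gamma$ and orient it.
  For distinct cells $p,q$ on $\Gamma$, let $\Gamma[p,q]$ be the arc from $p$ to $q$, and put $J_{pq}=I(\Gamma[p,q])$.
  For $t\geq t_0$, let $D_t$ be the blob at time $t$ that contains $D^\circ$.
  A cell of $\Gamma$ is \emph{free at time $t$} if it lies in the exterior of $D_t$.
  A cell that is free at time $t$ is also free at all times between $t_0$ and $t$.

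  \begin{claim}\label{cl:separate}
    Let $p\neq q$ be free at time $t$, and let $K\subseteq D_t$ be a connected set avoiding $Q_p\cup Q_q$.
    Then $J_{pq}$ is constant on $K\cap D^\circ$.
  \end{claim}
  \begin{proof}
    Let $H$ be a $q$--$p$ path in the exterior of $D_t$, and let $J'$ be a chain with boundary $\Gamma[p,q]+H$.
    This boundary avoids $D^\circ$, so $J'$ is constant on $D^\circ$.
    The chain $J_{pq}+J'$ has boundary $Q_p+H+Q_q$, which avoids $K$, so it is constant on $K$.
    The claim follows.
  \end{proof}

  We choose the guards by going backwards in time.
  Start with the partition $\{\Sigma\}$ of $\Sigma$, and let $t$ decrease from the last time to $t_0$.
  While there are a class $C$ and cells $p\neq q$, free at time $t$, such that $J_{pq}$ takes each of its two values at least $x$ times on $C$, split $C$ according to $J_{pq}$ and make $Q_p$ and $Q_q$ guards.
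  Let $\mathcal P_t$ be the partition when time $t$ has been processed.
  All classes have size at least $x$, so there are at most $2|\Sigma|/x$ guards.
  This choice depends only on $A^\circ$, $\Sigma$ and the fixed sequence of cells.

  Now let $t$, $(A,D)$ and $K$ be as in the lemma, so that $D=D_t$.

  \begin{claim}\label{cl:arc}
    There is an arc $\omega$ of $\Gamma$, possibly going once around $\Gamma$, whose inner cells lie in $\hull(D)$ and for which $I(\omega)=1$ on at least $x$ seeds of $K\cap\Sigma$.
  \end{claim}
  \begin{proof}
    Every split leading to $\mathcal P_t$ used two cells that are free at time $t$, and $K$ avoids their tethers.
    By Claim~\ref{cl:separate}, the set $C=K\cap\Sigma$ lies in one class of $\mathcal P_t$.
    Hence, for all cells $p\neq q$ that are free at time $t$, the chain $J_{pq}$ takes one of its two values fewer than $x$ times on $C$.

    If at most one cell is free, let $\omega$ be all of $\Gamma$, starting and ending at the free cell if there is one.
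    Claim~\ref{cl:rim} then applies.
    Otherwise, let $p_0,\dots,p_{\ell-1}$ be the free cells in cyclic order, and put $p_\ell=p_0$.
    Let $a_i$ be the number of seeds of $C$ on which $J_{p_0p_1}+\dots+J_{p_{i-1}p_i}$ equals $1$.
    Then $a_0=0$, and $a_\ell=|C|$ by Claim~\ref{cl:rim}.
    For $0<i<\ell$ the sum is $J_{p_0p_i}$, so $a_i<x$ or $a_i>|C|-x$.
    Thus there is an index $i$ with $a_{i-1}<x$ and $a_i>|C|-x$.
    For $\omega=\Gamma[p_{i-1},p_i]$, the chain $I(\omega)$ equals $1$ on more than $|C|-2x\geq x$ seeds of $C$.
  \end{proof}

  Write $\omega=c_0c_1\dots c_h$, put $p=c_0$ and $q=c_h$, and let $\pi=c_1\dots c_{h-1}$, which may be empty.
  For each $i$, the even set $\lambda(c_0\dots c_i)$ lies in $\hull(D)\cup Q_p\cup Q_{c_i}$, so it is tame by~\eqref{eq:tame}.
  Induction on $i$, using Lemma~\ref{lem:additive} with three sets, gives
  \begin{equation}\label{eq:arcInterior}
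    I(\omega)=\inte(\lambda(\omega)).
  \end{equation}

  Call the components of $\pi-A$ \emph{segments}.
  Since $\pi\subseteq\hull(A\cup D)=Z(A,D)$, each segment lies in a lobe.
  Let $M$ be the lobe containing $K$.
  We purchase the tethers $Q_p$ and $Q_q$, and, growing from $A$, the following three sets when they are non-empty:
  the segment containing $c_1$, the segment containing $c_{h-1}$, and the union of the segments in $M$ that $\pi$ enters from $A$.
  The first two are goals of type~\ref{goal:path}.
  The third is of type~\ref{goal:ears}, because the links from $A$ to $M$ form an interval.
  Each of the three sets lies in one lobe, so it has a witness of size at most $2W+1$ by Lemma~\ref{lem:lobes} and Claim~\ref{cl:local}.
  Let $A'$ be the resulting region.

  Every remaining segment $\sigma$ lies in a lobe $M_\sigma\neq M$, and is preceded and followed on $\pi$ by cells of $A$.
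  Close $\sigma$ to an even set $C_\sigma$ by adding the two corresponding links of $\pi$ and a path inside $A$.
  The set $A\cup M_\sigma$ is its own hull, contains $C_\sigma$, and avoids $K$.
  Hence $\inte(C_\sigma)$ vanishes on $K$.
  Put
  \[
    C^*=\lambda(\omega)+\sum_\sigma C_\sigma .
  \]
  The links of $\omega$ at the remaining segments cancel in this sum, so $C^*$ lies in $A'$.
  All of these even sets lie in $\hull(A\cup D)\cup Q_p\cup Q_q$, which is tame.
  By Lemma~\ref{lem:additive} and~\eqref{eq:arcInterior}, the chains $\inte(C^*)$ and $I(\omega)$ agree on $K$.
  The seeds given by Claim~\ref{cl:arc} therefore lie in $\hull(C^*)\subseteq A'$.
\end{proof}

\subsection{Constructing the run}
We are now in a position to choose the moves.

\begin{proof}[Proof of Theorem~\ref{thm:run}]
  Call a blob \emph{anchored} if it contains $A_0$ or at least $x$ seeds.
  We go through the times $t=0,1,2,\dots$ and maintain the following for every anchored blob $D$.
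  \begin{enumerate}[label=(I\arabic*)]
    \item\label{inv:load} There is a listed region $A_D$ such that $(A_D,D)$ is a pair of load at most $W$.
      It contains the regions assigned to the earlier anchored blobs inside $D$.
    \item\label{inv:packs} The seeds of $D$ are partitioned into fewer than $x$ \emph{loose} seeds and some \emph{packs}, whose sizes are distinct numbers of the form $2^jx$ with $j\geq0$.
      Each pack has guards, chosen by Lemma~\ref{lem:guard} for some pair $(A^\circ,D^\circ)$, and $A_D$ contains $A^\circ$ and these guards.
  \end{enumerate}
  All seeds of the other blobs are loose.
  Since $|S|\leq rx$, there are at most $L$ possible sizes of packs.

  At time $0$ the only blob is $A_0$, and we take it as its own region.
  A new vertex forms a blob that is not anchored, as $x\geq2$, and nothing needs to be done.
  Suppose that a new edge $e$ appears and that the blob $D$ containing it is anchored.
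  We restore the invariants in three stages.

  First, we find a region $A$ for $D$.
  If $e$ joins two anchored blobs, then it is adjacent to both.
  By Claim~\ref{cl:reach} at the previous time, we can grow both of their regions to contain $e$, and we unite the results.
  If $D$ contains exactly one anchored blob of the previous time, we keep its region.
  If it contains none, we make a Start move at an end of $e$.
  In all cases, deleting $e$ from a piece of $(A,D)$ leaves at most two components.
  Each of them lies in an old piece or in a blob that was not anchored.
  So $(A,D)$ has load at most $2W$.

  Second, we update the packs.
  The blob $D$ has fewer than $2x$ loose seeds, and if it has at least $x$, we make $x$ of them a pack.
  While two packs have the same size, we replace them by their union.
  For each new pack present at the end, we apply Lemma~\ref{lem:guard} to the current pair and enlarge $A$ by purchasing the guards.
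  This restores~\ref{inv:packs}.

  Third, suppose that a piece contains more than $W\geq(3L+1)x$ seeds.
  Then it contains at least $3x$ seeds of some pack.
  By Lemma~\ref{lem:guard}, five purchases bring at least $x$ of them into $A$.
  We repeat this until the load is at most $W$, and put $A_D=A$.
  This restores~\ref{inv:load}.

  At the last time, let $D$ be the blob containing $A_0$.
  Since $S$ is a witness, $\hull(D)$ contains at least $m_0$ cells of $Y_0$, and so does $Z(A_D,D)=\hull(A_D\cup D)$.
  Claim~\ref{cl:finish} lists a region containing $A_0$ and at least $m_0$ cells of $Y_0$.
  By~\eqref{eq:sound}, this region is contained in $A_0[X]$, so the run solves the task.

  It remains to count the moves.
  Each Start move brings at least $x$ seeds into an anchored blob for the first time, so there are at most $r$ of them.
  Two anchored blobs are therefore joined at most $r$ times, which costs at most $2r$ purchases.
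  Each seed belongs to at most $L$ packs over time, so the guards cost at most $2L|S|/x\leq2rL$ purchases.
  A seed that lies in the region of its blob remains there, so the third stage is carried out at most $r$ times and costs at most $5r$ purchases.
  Ending the run, in any of the three ways described in this section, takes at most $7r+4$ further purchases.
  Altogether there are at most $2rL+14r+4\leq20rL$ purchases, and thus at most $40rL+r\leq50rL$ moves.
\end{proof}

This proves Theorem~\ref{thm:solve}, and with it Theorem~\ref{thm:main}.

\section{Concluding remarks and open questions}
On planar graphs, target sets can be approximated within $n^{o(1)}$ in quasi-polynomial time, and within a polylogarithmic factor in time $2^{O(n^\varepsilon)}$.
By Corollary~\ref{cor:nohardness}, the problem is thus not NP-hard to approximate beyond polylogarithmic factors, unless NP has $2^{O(N^\varepsilon)}$-time algorithms for every $\varepsilon>0$.

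Our procedure guesses $O(r\log r)$ moves on each of the $O(\log k/\log r)$ levels of the recursion, and we do not know how to replace these guesses by a greedy choice.
It remains open whether a ratio $n^\varepsilon$, or even $n^{1/2-\varepsilon}$, can be achieved in polynomial time.
Each level also loses a factor $O(\log^2r)$, so the method does not give a polylogarithmic ratio in quasi-polynomial time.
In the other direction, we know of no proof that the planar problem is APX-hard.

The proof uses the sphere through Lemmas~\ref{lem:interval}--\ref{lem:separator}, and it uses unit costs when it adds a few extra vertices to a witness in Claims~\ref{cl:local} and~\ref{cl:reach}.
We leave open whether Theorem~\ref{thm:main} extends to graphs excluding a fixed minor, and to vertices with arbitrary costs.

\end{document}
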